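\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\CQFD}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\unskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\begin{document}

\centerline{\large Local maximality and the Julia set of H\'enon maps}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Julia set $J$ of a complex H\'enon map equals the support $J^*$ of the measure of maximal entropy if and only if $J^*$ is locally maximal in $J$. No hyperbolicity and no condition on the Jacobian is needed. For regular polynomial automorphisms of $\CC^m$ we give two topological conditions which imply $J=J^*$. In particular this equality holds in every dimension when $J^*$ is hyperbolic.
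\end{abstract}

\section{Introduction}

A complex H\'enon map $H$ is a finite composition of automorphisms of $\CC^2$ of the form $(z,w)\mapsto(P(z)+aw,bz)$, where $P$ is a polynomial of degree at least $2$ and $ab\neq0$. Let $d$ be its degree and $\Jac H$ its constant Jacobian. We call $H$ dissipative if $|\Jac H|<1$ and volume preserving if $|\Jac H|=1$.

Two compact invariant sets play the role of the Julia set of a polynomial. One is the set $J$, defined through failure of normality. The other is the support $J^*\subset J$ of the measure of maximal entropy. Both are defined in Section 2.

\begin{problem}
For which H\'enon maps is $J=J^*$?
\end{problem}

Bedford and Smillie \cite{BS1} proved equality when $H$ is uniformly hyperbolic on $J$. The main theorem of Forn\ae ss \cite{F} asserts equality when $H$ is hyperbolic on $J^*$ and not volume preserving. Guerini and Peters \cite{GP} found that proof to be incomplete and repaired it for $|\Jac H|<d^{-2}$. In this range they also replaced hyperbolicity by quasi-hyperbolicity or by a dominated splitting on $J^*$; see also \cite{LP}. Dujardin \cite{D} then proved that hyperbolicity on $J^*$ implies $J=J^*$ for every Jacobian.

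These hypotheses all give uniform control of derivatives or of stable manifolds. We consider a topological hypothesis instead. Write $\delta(z)=\operatorname{dist}(z,J^*)$. We say that $J^*$ is \emph{locally maximal in} an invariant set $Y$ if there is $\ep>0$ such that every $z\in Y$ with $\delta(H^n(z))\le\ep$ for all $n\in\ZZ$ belongs to $J^*$. A hyperbolic $J^*$ has local product structure \cite{F,D}, so it is locally maximal in $\CC^2$, and a fortiori in $J$.

\begin{problem}
Does local maximality alone imply $J=J^*$?
\end{problem}

\begin{main}
Let $H$ be any complex H\'enon map. Then $J=J^*$ if and only if $J^*$ is locally maximal in $J$.
\end{main}

Thus both hypotheses of \cite{F} are replaced by a single one, which cannot be weakened since it is trivially necessary. Nothing is assumed about tangencies, Lyapunov exponents, neutral cycles or Fatou components. We do not decide whether every H\'enon map satisfies the condition. The theorem does show that the answer for a given map is determined by the topological dynamics near $J^*$.

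\begin{corollary}\label{conj}
Suppose that two H\'enon maps $H_1,H_2$ are conjugate by a homeomorphism between neighborhoods of $J_1^*$ and $J_2^*$ which sends $J_1^*$ onto $J_2^*$. Then $J_1=J_1^*$ if and only if $J_2=J_2^*$.
\end{corollary}

The corresponding invariance of hyperbolicity is studied in \cite{BD}. Part of our argument applies to the regular automorphisms of Sibony, in any dimension.

\begin{corollary}\label{high}
Let $H$ be a H\'enon map or, more generally, a regular polynomial automorphism of $\CC^m$. Each of the following conditions implies $J=J^*$.
\begin{enumerate}
\item[(i)] $J^*$ is locally maximal in $\CC^m$.
\item[(ii)] There is $\ep>0$ such that every continuum $C$ which meets $J^*$ and satisfies $\diam H^n(C)\le\ep$ for all $n\in\ZZ$ is a point.
\item[(iii)] $H$ is uniformly hyperbolic on $J^*$.
\end{enumerate}
\end{corollary}

Condition (ii) is a local form of Kato's continuum-wise expansiveness \cite{Ka}.

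Section 2 collects the known results we use, and Section 3 contains the proofs. These do not rely on the theorems of \cite{F,GP,D}, but in the dissipative case we follow those papers in studying $G^-$ along stable manifolds. We also borrow the slicing of currents from Dinh and Sibony \cite{DS}, the notion of a local maximum set \cite{Sl}, and the use of tempered charts at well chosen times, which goes back to Pesin and Pliss (compare \cite{CP}).

\section{Notation and background results}

From now on $z,w$ denote points of $\CC^2$ or $\CC^m$. Let $H$ be a H\'enon map. Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit, and put
\[
K=K^+\cap K^-,\qquad J^\pm=\partial K^\pm,\qquad J=J^+\cap J^-,
\]
\[
G^\pm=\lim_{n\to\infty}d^{-n}\log^+|H^{\pm n}|.
\]
The functions $G^\pm$ are plurisubharmonic (psh), vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ H^{\pm1}=d\,G^\pm$. They are H\"older continuous on bounded sets, and $\max(G^+,G^-)$ is proper \cite{BS1,FS}. We fix $R\ge1$ with
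\[
\{G^+\le1\}\cap\{G^-\le1\}\subset\{|z|\le R\}.
\]
The current $\mu^\pm=dd^cG^\pm$ has support $J^\pm$, and $\mu=\mu^+\wedge\mu^-$ is an invariant probability measure. Its support $J^*$ is the closure of the set of saddle periodic points \cite{BLS}.

\begin{lemma}[\cite{FM}]\label{vol}
If $H$ is dissipative, then $K^-$ has empty interior, so $J=J^+\cap\{G^-=0\}$. If $H$ is volume preserving, then $K^+$, $K^-$ and $K$ have the same interior, so $J=\partial K$.
\end{lemma}

Fix a saddle cycle and let $W$ be the union of the stable manifolds of its points. This is an invariant finite union of injectively immersed copies of $\CC$. Components and boundaries of subsets of $W$ refer to the topology of these copies. A bar denotes closure in $\CC^2$.

\begin{lemma}[\cite{BS2}, {\cite[Lemma 5.1]{DL}}]\label{W}
Let $H$ be dissipative. Then $\overline W=J^+$, and the boundary of $W\cap K^-$ in $W$ is contained in $J^*$. In particular $G^-$ is harmonic on $W\setminus J^*$.
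\end{lemma}

If an open set $D\subset W$ is bounded in $\CC^2$, then its complement has interior in each copy of $\CC$. So the maximum principle holds for bounded subharmonic functions on $D$, with no condition at the point at infinity of $\CC$ \cite{R}. We also need the following consequence of Beurling's projection theorem \cite{R}. Here $\Delta$ is the unit disc.

\begin{lemma}\label{beur}
There is $c_0\in(0,1)$ with the following property. Let $E\subset\overline\Delta$ be a continuum which meets both $\{|s|\le c_0\}$ and $\partial\Delta$, and let $\omega$ be the harmonic measure of $\partial\Delta$ in $\Delta\setminus E$. Then $\omega\le1/2$ on $\{|s|\le c_0\}\setminus E$.
\end{lemma}

\begin{lemma}[\cite{Sc}]\label{unif}
Let $Y$ be a compact invariant set which carries no ergodic measure with a positive Lyapunov exponent. Then for each $\ep>0$ there is $N\geq1$ with $\|DH^N\|<e^{\ep N}$ on $Y$.
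\end{lemma}

Finally we recall from \cite{Si} the setting in higher dimension. A polynomial automorphism $H$ of $\CC^m$ is \emph{regular} if the indeterminacy sets $I^\pm$ of $H^{\pm1}$ in $\PP^m$ are nonempty and disjoint. Define $K^\pm$, $K$ and $G^\pm$ as above, with $d_\pm=\deg H^{\pm1}$ in place of $d$. Then $G^\pm$ is continuous and psh and vanishes exactly on $K^\pm$. The difference $G^\pm-\log^+|z|$ is bounded outside any neighborhood of $I^\pm$, and the closure of $K^\pm$ in $\PP^m$ is $K^\pm\cup I^\pm$. There are integers $p,q\geq1$ with $p+q=m$ and $d_+^p=d_-^q$. The currents
\[
\mu^+=(dd^cG^+)^p,\qquad \mu^-=(dd^cG^-)^q
\]
are supported in $K^+$ and $K^-$, and $\mu=\mu^+\wedge\mu^-$ is an invariant probability measure on the compact set $K$. As in \cite{Bo} we put $J=\supp\mu^+\cap\supp\mu^-$, and we let $J^*=\supp\mu$. For H\'enon maps these are the sets defined before.

\section{Proof of the Main Theorem}

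We prove two independent results. The first one contains the volume preserving case.

\begin{theorem}\label{A}
Let $H$ be a regular polynomial automorphism of $\CC^m$ with $J\ne J^*$, and let $0<\ep<\max_J\delta$.
\begin{enumerate}
\item[(a)] There is a point $y$ with $\delta(y)=\ep$ and $\delta(H^n(y))\le\ep$ for all $n\in\ZZ$. If $H$ is a volume preserving H\'enon map, we can take $y\in J$.
\item[(b)] There is a continuum $C$ meeting $J^*$ with $\diam C\ge\ep$ and $\diam H^n(C)\le2\ep$ for all $n\in\ZZ$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $H$ be a dissipative H\'enon map. If $J^*$ is locally maximal in $J$, then $J=J^*$.
\end{theorem}

For Theorem \ref{A} we deform orbits of $J^*$ through sequences which are orbits except for one small jump. Let $\cA_r$ be the ball of radius $r$ about $\Id$ in the space $\CC^{m^2+m}$ of affine maps of $\CC^m$. For $z\in\CC^m$ and $A\in\cA_r$ put
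\[
x_n(z,A)=H^n(z)\quad(n\ge0),\qquad x_n(z,A)=H^n(Az)\quad(n<0),
\]
and let $\mu_A=\mu^+\wedge A^*\mu^-$. We always take $r$ so small that each $A\in\cA_r$ is invertible, the sets $A(K^+)$ avoid a fixed neighborhood of $I^-$, and the sets $A^{-1}(K^-)$ avoid a fixed neighborhood of $I^+$. Then, for small $r$ and a constant $C$ independent of $A$,
\begin{equation}\label{bdd}
|G^-\circ A-G^-|\le C\ \text{ on }K^+,\qquad |G^+\circ A^{-1}-G^+|\le C\ \text{ on }K^-.
\end{equation}
In particular all $\mu_A$ are supported in the compact set $K^+\cap\{G^-\le C\}$, which $H$ maps into itself. Choose a smooth radial probability density $\vartheta$ with compact support in $\cA_r$ and $\vartheta(\Id)>0$. Let $\tilde\mu$ be the measure $d\mu_A(z)\,\vartheta(A)\,dA$ on $\CC^m\times\cA_r$.

\begin{lemma}\label{meas}
\begin{enumerate}
\item[(i)] Each $\mu_A$ has mass $1$, and $\int|x_n|^2d\tilde\mu\to\int|z|^2d\mu$ as $n\to\pm\infty$.
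\item[(ii)] If $\Psi$ is continuous and psh on $\CC^m\times\cA_r$, then $\int\Psi(z,\Id)\,d\mu\le\int\Psi\,d\tilde\mu$.
\item[(iii)] If $V\subset\CC^m$ is open and meets $J$, then $\tilde\mu(V\times\cA_r)>0$.
\end{enumerate}
\end{lemma}

\Proof
(i) Let $n\ge0$. Since $d_+^p=d_-^q$, we have $H^n_*\mu_A=\mu^+\wedge(dd^cg_n)^q$, where $g_n=d_-^{-n}G^-\circ A\circ H^{-n}$. The $g_n$ are locally bounded uniformly in $n$ and $A$, and $|g_n-G^-|\le Cd_-^{-n}$ on $K^+$ by (\ref{bdd}). For a test function $\phi$, the difference $\int\phi\,dH^n_*\mu_A-\int\phi\,d\mu$ equals
\[
\sum_{i=0}^{q-1}\int(g_n-G^-)\,dd^c\phi\wedge\mu^+\wedge(dd^cg_n)^i\wedge(dd^cG^-)^{q-1-i}.
\]
By the Chern--Levine--Nirenberg inequality this is $O(d_-^{-n})$, uniformly in $A$. All these measures live on one compact set, on which we can take $\phi=1$ or $\phi=|z|^2$. For negative times apply the same argument to $H^{-1}$ and $A_*\mu_A=(A^{-1})^*\mu^+\wedge\mu^-$.

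(ii) This is a slicing argument as in \cite{DS}. On $\CC^m\times\cA_r$ consider the positive closed current $T=(dd^cG^+(z))^p\wedge(dd^cG^-(Az))^q$. The projection $\pi$ to $\cA_r$ is proper on $\supp T$. The current $\pi_*(\Psi T)$ is the continuous function $A\mapsto\int\Psi(z,A)\,d\mu_A(z)$. Indeed the slices of $T$ are the $\mu_A$, as one sees by approximating $G^\pm$ locally uniformly by smooth psh functions. This function is psh because $dd^c\pi_*(\Psi T)=\pi_*(dd^c\Psi\wedge T)\ge0$. Now use the submean inequality at $\Id$.

(iii) The projection of $\tilde\mu$ to $\CC^m$ is $\mu^+\wedge\Omega$, where $\Omega=\int A^*\mu^-\,\vartheta(A)\,dA$; again this follows by smoothing the potentials. Write $\mu^\pm=\gamma^\pm\sigma^\pm$, where $\sigma^\pm$ is the trace measure and $\gamma^\pm$ is a measurable field of nonzero strongly positive forms. Let $A_{M,z,w}$ be the affine map with linear part $M$ which sends $z$ to $w$. Then $\Omega$ is the smooth form given, up to a positive constant, by
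\[
\Omega(z)=\iint M^*\gamma^-(w)\,\vartheta(A_{M,z,w})\,dM\,d\sigma^-(w).
\]
Let $\gamma,\gamma'$ be nonzero strongly positive constant forms of bidegrees $(p,p)$ and $(q,q)$. Then $\gamma\wedge M^*\gamma'$ is a nonnegative real polynomial in $M$. It is not identically zero, since the average of $M^*\gamma'$ over the unitary group is a positive multiple of $(dd^c|z|^2)^q$. So it is positive for almost every $M$. Now let $x\in V\cap J$. Since $x\in\supp\sigma^-$, we get $\gamma\wedge\Omega(z)>0$ for all $z$ near $x$ and all such $\gamma$. Since $x\in\supp\sigma^+$, the measure $\mu^+\wedge\Omega$ has mass in $V$.
\CQFD

\begin{proposition}\label{path}
Let $V\subset\CC^m$ be an open set which meets $J$, and let $r>0$ be small. For every large $n$ there are a point $t\in J^*$ and a path in $\CC^m\times\cA_r$ from $(t,\Id)$ to $V\times\cA_r$ along which
\[
|x_n-H^n(t)|<r\quad\text{and}\quad|x_{-n}-H^{-n}(t)|<r.
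\]
\end{proposition}

\Proof
The map $F_n=(x_{-n},x_n):\CC^m\times\cA_r\to\CC^{2m}$ is holomorphic. For $t\in J^*$ let $P_t$ be the component of the open set $\{|F_n-F_n(t,\Id)|<r\}$ which contains $(t,\Id)$. Put
\[
f_t=r^2-|F_n-F_n(t,\Id)|^2\ \text{ on }P_t,\qquad f_t=0\ \text{ elsewhere}.
\]
The function $f_t+|F_n|^2$ is continuous, and it is pluriharmonic on $P_t$. It dominates the psh function $|F_n|^2$, with equality off $P_t$. Hence it satisfies the submean inequality at every point, and is psh.

Since $f_t(t,\Id)=r^2$ and $J^*$ is compact, some maximum $f$ of finitely many $f_t$ satisfies $f\ge r^2-1/n$ on $J^*\times\{\Id\}$. Apply Lemma \ref{meas}(ii) to $f+|F_n|^2$. As $\mu$ is invariant, we obtain
\[
r^2-\frac1n+2\int|z|^2d\mu\le\int f\,d\tilde\mu+\int|F_n|^2d\tilde\mu.
\]
By Lemma \ref{meas}(i) this gives $\int f\,d\tilde\mu\ge r^2-o(1)$. Since $f\le r^2$ and $\tilde\mu$ has mass $1$, it follows that $\tilde\mu(\{f=0\})\to0$ as $n\to\infty$. By Lemma \ref{meas}(iii), for large $n$ the set $V\times\cA_r$ meets some $P_t$. Take the path in this $P_t$.
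\CQFD

We deduce Theorem \ref{A}.

\medskip
\Proof
Apply Proposition \ref{path} with $V=\{\delta>\ep\}$, along a sequence $r\to0$, $n\to\infty$. Call the path $\xi(s)$, $0\le s\le1$, with $\xi(0)=(t,\Id)$.

(a) The quantity $\max_{|i|\le n}\delta(x_i(\xi(s)))$ vanishes at $s=0$ and exceeds $\ep$ at $s=1$. Choose $s$ at which it equals $\ep$. Write $y_i=x_i(\xi(s))$, and choose $j$ with $|j|\le n$ and $\delta(y_j)=\ep$. The sequence $(y_i)_{|i|\le n}$ stays in $\{\delta\le\ep\}$ and is an orbit, except for an error $O(r)$ between times $-1$ and $0$. Since $\delta(y_{\pm n})<r$ and $J^*$ is invariant, $n-|j|\to\infty$. So any cluster point $y$ of the points $y_j$ has $\delta(y)=\ep$, and its whole orbit lies in $\{\delta\le\ep\}$.

Suppose that $H$ is a volume preserving H\'enon map and $y\notin J$. By Lemma \ref{vol}, some ball $B(y,3\rho)$ lies in $K$. By the Cauchy estimates, the maps $H^i$, $i\in\ZZ$, have uniformly bounded first and second derivatives on $B(y,2\rho)$. Their Jacobians have modulus $1$. By the inverse function theorem, $K$ therefore contains a ball of fixed radius about every point of $\bigcup_iH^i(B(y,\rho))$. So $\delta$ is bounded below by a positive constant on this union. But $y_n$ or $y_{-n}$ is an iterate of $y_j$, and $\delta(y_{\pm n})\to0$. This is a contradiction.

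(b) Let $s$ be the first parameter at which $\max_{|i|\le n}|x_i(\xi(s))-H^i(t)|=\ep$, and let the maximum be attained at $j$. As before $n-|j|\to\infty$. The continua $C_i=x_i(\xi([0,s]))$, $|i|\le n$, meet $J^*$ and have diameter at most $2\ep$, and $\diam C_j\ge\ep$. Pass to a subsequence along which $C_j$ has a Hausdorff limit $C$. For each fixed $i$ we then have $C_{j+i}\to H^i(C)$, so $C$ has the required properties.
\CQFD

We turn to Theorem \ref{B}. Until its proof is complete, $H$ is a dissipative H\'enon map and $\beta=-\log|\Jac H|>0$.

\begin{definition}
Let $\eta>0$. A point $w$ is $\eta$-\emph{enclosed} if it belongs to a closed set $X\subset K$ with the following property. For every open $U\Subset B(w,\eta)$ and every continuous psh function $\psi$ near $\overline U$, we have $\psi\le\sup_{X\cap\partial U}\psi$ on $X\cap U$.
\end{definition}

The inequality then also holds if $\psi$ is only continuous on $X\cap\overline U$, and continuous and psh near $X\cap U$. Otherwise the set where $\psi|_{X\cap\overline U}$ is maximal would be compact in $U$, and a small neighborhood of it would violate the definition.

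The next result is a Schwarz lemma for $X$, which need not contain any holomorphic disc. It says that a derivative which grows regularly at an enclosed point grows more slowly than a small power of the time.

\begin{proposition}\label{schwarz}
There is $\kappa>0$, depending only on $H$, with the following property. Given $\eta>0$, $\chi\ge0$, $0<\ep\le\beta/32$ and $C_0>0$, there is $n_0$ such that if $n\ge n_0$, $w$ is $\eta$-enclosed, and $v$ is a unit vector with
\begin{equation}\label{reg}
\bigl|\log|DH^j(w)v|-\chi j\bigr|\le C_0+\ep|j|\qquad(-n/2\le j\le n),
\end{equation}
then $|DH^n(w)v|\le n^{\kappa\ep}$.
\end{proposition}

\Proof
The positive constants $c,C$ below may depend on $H,\eta,\chi,\ep,C_0$, but not on $n,w,v$.

\smallskip
\emph{Step 1. Charts along the orbit.} For $-n/2\le j\le n$ put $w_j=H^j(w)$ and $t_j=e^{-\chi j}|DH^j(w)v|$. Let $(e_j,e_j')$ be an orthonormal basis with $e_j=DH^j(w)v/|DH^j(w)v|$. Near $w_j$ we use the coordinates $(u,s)$ given by
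\[
w_j+\rho_j\,u\,e_j+\rho_j'\,s\,e_j',\qquad
\rho_j=\rho\,e^{-5\ep|j|}t_j,\quad \rho_j'=\rho\,\theta\,e^{-7\ep|j|}t_j^{-1},
\]
where $\theta,\rho>0$ are small constants. By (\ref{reg}),
\[
\rho_j\le\rho e^{C_0},\qquad \frac{\rho_j'}{\rho_j}\le\theta e^{2C_0},\qquad
\frac{\rho_j^2}{\rho_j'}\le\frac\rho\theta e^{3C_0},\qquad
\rho_j'\ge\rho\,\theta\,e^{-C_0-8\ep|j|}.
\]
The ratios $\rho_{j+1}/\rho_j$ and $\rho'_{j+1}/\rho'_j$ are bounded above and below. Let $h_j$ be the map $H$ read from chart $j$ to chart $j+1$. Then $h_j(0)=0$, and $Dh_j(0)$ is triangular. Its diagonal entries $\lambda_j,\lambda_j'$ satisfy
\[
|\lambda_j|\ge e^{\chi-5\ep}\ge e^{-5\ep},\qquad
|\lambda_j'|\le e^{-\beta-\chi+7\ep}\le e^{-3\beta/4}.
\]
The off-diagonal entry is $O(\rho_j'/\rho_j)$. On $\{|u|\le2,|s|\le2\}$ the nonlinear part is $O(\rho_j^2/\rho_j')$ in $C^1$ norm. Choosing first $\theta$ and then $\rho$ small, we can thus make every $h_j$ as $C^1$ close to $(\lambda_ju,\lambda_j's)$ as we please on this bidisc. We can also assume that the bidisc lies within distance $\min(\eta/2,1)$ of $w_j$ and that $G^+\le1$ on it.

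Start from $\varphi_n=0$ and pull back by the graph transform. By Rouch\'e's theorem and implicit differentiation we obtain holomorphic graphs $\Gamma_j=\{u=\varphi_j(s),\ |s|\le1\}$ with $\varphi_j(0)=0$, $|\varphi_j'|\le1$ and $H(\Gamma_j)\subset\Gamma_{j+1}$. We write $\Gamma_j(s)\in\CC^2$ for the point of $\Gamma_j$ with coordinate $s$. In chart $j$ put
\[
u_j=u-\varphi_j(s),\qquad s_j=s,\qquad B_j=\{|u_j|<1,\ |s_j|<1\}.
\]
For $x\in\overline B_j$ and $j<n$ we have
\begin{equation}\label{cone}
|s_{j+1}(Hx)|\le e^{-\beta/2}\max(|s_j(x)|,|u_j(x)|),\qquad
|u_j(x)|\le e^{6\ep}|u_{j+1}(Hx)|.
\end{equation}
The first inequality comes from the bound on $\lambda_j'$. The second holds because $u_{j+1}\circ h_j$ vanishes on $\Gamma_j$ and its $u$-derivative is close to $\lambda_j$.

Let $\alpha$ be a H\"older exponent for $G^-$ on the $1$-neighborhood of $K$. Fix an integer $N$ with $e^{-\beta N/2}\le c_0$, where $c_0$ comes from Lemma \ref{beur}, and put
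\[
\kappa_1=\frac{32\log d}{\beta},\qquad \ell=N\lceil\log_2n\rceil,\qquad r=e^{-(7+\kappa_1/\alpha)\ep\ell}.
\]
For $0\le k\le\ell$ consider the decreasing neighborhoods of $w$
\[
U_k=\{x:\ H^{-j}(x)\in B_{-j}\text{ for }0\le j\le k,\ |u_0(x)|<r\},
\]
and write $\zeta_k=s_{-k}\circ H^{-k}$. By (\ref{cone}), on $\overline U_k$ we have
\begin{equation}\label{thin}
|u_{-j}\circ H^{-j}|\le re^{6\ep\ell}=e^{-(1+\kappa_1/\alpha)\ep\ell}\qquad(0\le j\le k).
\end{equation}
For large $n$ the right side is less than $c_0$. Using (\ref{cone}) once more we find
\begin{equation}\label{nest}
\partial U_k\subset\{|u_0|=r\}\cup\{|\zeta_k|=1\},\qquad
|\zeta_k|\le c_0\ \text{ on }\overline U_{k+N}\ \text{ if }k+N\le\ell.
\end{equation}

\smallskip
\emph{Step 2. Slits which $K$ avoids.} We claim that for large $n$ and each $0\le k\le\ell$ there is a continuum $E_k\subset\overline\Delta$, joining $\{|s|\le c_0\}$ to $\partial\Delta$, which is disjoint from $\zeta_k(K\cap\overline U_k)$.

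If $i\geq 0$ and $k+i\le n/2$, then $H^i$ maps $\Gamma_{-k-i}$ into $\Gamma_{-k}$ and multiplies $|s|$ by at most $e^{-\beta i/2}$. Hence
\[
|(H^{-i}\circ\Gamma_{-k})'(0)|\ge\rho'_{-k-i}\,e^{\beta i/2}\ge c\,e^{\beta i/4-8\ep k}.
\]
This exceeds $R/c_0$ for some $i\le32\ep k/\beta+C$. Such an $i$ is admissible for large $n$, because $k+i=O(\log n)$. By the Cauchy estimate there is $s_*$ with $|s_*|\le c_0$ and $|H^{-i}(\Gamma_{-k}(s_*))|>R$. At this point $G^+\le1$, so $G^->1$. In other words
\[
G^-(\Gamma_{-k}(s_*))>d^{-i}\ge c\,e^{-\kappa_1\ep\ell}.
\]
Let $E_k$ be the closure of the component of $\{s\in\Delta:G^-(\Gamma_{-k}(s))>d^{-i}\}$ which contains $s_*$. It reaches $\partial\Delta$ by the maximum principle. If $x\in K\cap\overline U_k$, then $G^-(H^{-k}(x))=0$. So (\ref{thin}) and H\"older continuity give
\[
G^-(\Gamma_{-k}(\zeta_k(x)))\le C\,e^{-\alpha\ep\ell}e^{-\kappa_1\ep\ell}.
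\]
For large $n$ this is less than $d^{-i}$. Hence $\zeta_k(x)\notin E_k$, as claimed.

\smallskip
\emph{Step 3. The maximum principle.} The polynomial $F(x)=\langle H^n(x)-w_n,e_n\rangle$ vanishes on $\Gamma_0$, so $F/u_0$ is holomorphic near $\overline B_0$. On $K$ we have $|F|\le2R$. Let $\Lambda\ge2$ bound $\|DH\|$ on the $1$-neighborhood of $K$. Then
\[
|F/u_0|\le2R\Lambda^n\quad\text{on }K\cap\overline B_0.
\]
This is clear where $|u_0|\ge\Lambda^{-n}$. At the other points $x\in K\cap\overline B_0$, note that $H^n$ is $\Lambda^n$-Lipschitz on $B(x,\Lambda^{-n})$, and that $\Gamma_0(s_0(x))$ lies at distance $\rho|u_0(x)|\le|u_0(x)|$ from $x$.

Let $X$ be the set given by the fact that $w$ is $\eta$-enclosed. Put
\[
\psi=\log^+\Bigl|\frac{rF}{2R\,u_0}\Bigr|,\qquad M_k=\max_{X\cap\overline U_k}\psi.
\]
Then $M_0\le n\log\Lambda$, and $\psi=0$ on $K\cap\{|u_0|=r\}$. Let $\omega_k$ be the harmonic measure of $\partial\Delta$ in $\Delta\setminus E_k$, extended by $1$ to $\partial\Delta\setminus E_k$. By Step 2, the function $\psi-M_k\,\omega_k\circ\zeta_k$ is continuous on $X\cap\overline U_k$ and psh near $X\cap U_k$. By (\ref{nest}) it is nonpositive on $X\cap\partial U_k$, and hence on $X\cap\overline U_k$. Lemma \ref{beur} and (\ref{nest}) now give $M_{k+N}\le M_k/2$. Therefore
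\[
\psi(w)\le M_\ell\le2^{-\ell/N}n\log\Lambda\le\log\Lambda.
\]
The value of $F/u_0$ at $w$ is $\rho\,|DH^n(w)v|$. So $|DH^n(w)v|\le C/r$. For large $n$ this is at most $n^{\kappa\ep}$, with $\kappa=1+(7+\kappa_1/\alpha)N/\log2$.
\CQFD

Assume now that $J^*$ is locally maximal in $J$, with constant $\ep_0$, and that $J\ne J^*$. Then every orbit in $J\setminus J^*$ contains a point where $\delta>\ep_0$. Since $J=J^+\cap K$, compactness gives for each $a>0$ an integer $L(a)$ such that
\begin{equation}\label{iso}
z\in J^+,\quad\delta(H^j(z))\le\ep_0\ \text{ for }|j|\le L(a)\quad\Longrightarrow\quad\delta(z)<a.
\end{equation}
Choose a smooth function $0\le\phi\le1$ on $\CC^2$ with $\phi=1$ on $\{\delta\le\ep_0/2\}$ and $\phi=0$ on $\{\delta\ge\ep_0\}$. On $W$ define
\[
\Phi=\prod_{j\ge0}\phi\circ H^j.
\]
Compact subsets of $W$ converge uniformly to the saddle cycle. So locally the product is finite, and $\Phi$ is smooth on $W$. Also $\Phi=1$ on $W\cap J^*$.

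By (\ref{iso}), wherever $\Phi>0$ it coincides with the product over $0\le j\le L(\ep_0/2)$. This finite product is a smooth function on $\CC^2$ with compact support, and it equals $1$ on $\{\delta\le2\eta\}$ for some $\eta>0$. Two facts follow. First, $\Phi$ takes only the values $0$ and $1$ on $W\cap\{\delta<2\eta\}$, so it is locally constant there. Second, there is $C_1>0$ with
\begin{equation}\label{hess}
dd^c\Phi\le C_1\,dd^c|z|^2\quad\text{on }W.
\end{equation}
Indeed (\ref{hess}) holds on $\{\Phi>0\}$, hence on its closure in $W$, and $\Phi$ vanishes near all other points. Put
\[
Q=J\cap\overline{\{z\in W:\Phi(z)=0\}}.
\]
This set is compact and $H^{-1}(Q)\subset Q$. By Lemma \ref{W} it contains $J\cap\{\delta>\ep_0\}$. So the backward orbit of each point of $J\setminus J^*$ eventually stays in $Q$.

\begin{lemma}\label{encl}
Every point of $Q$ is $\eta$-enclosed.
\end{lemma}

\Proof
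Let $w\in Q$ and $B=B(w,\eta)$. Let $S$ be the union of the components of $W\cap B$ which do not meet $J^*$, and put $X=\overline S\cap K$. If a component of $W\cap B$ meets $J^*$, then $B\subset\{\delta<2\eta\}$, so $\Phi=1$ on this component. Hence $S$ contains all zeros of $\Phi$ in $B$, and $w\in X$.

Let $U\Subset B$ be open and let $\psi$ be continuous and psh near $\overline U$. By Lemma \ref{W}, the function $\psi-\lambda G^-$ is subharmonic on $S\cap U$ for every $\lambda>0$. By the maximum principle and continuity,
\[
\psi(x)\le\max_{\overline S\cap\partial U}(\psi-\lambda G^-)\qquad\text{for }x\in X\cap U.
\]
Since $\overline S\cap\{G^-=0\}=X$, the right side tends to $\sup_{X\cap\partial U}\psi$ as $\lambda\to\infty$.
\CQFD

\begin{lemma}\label{sum}
There are $z\in J\setminus J^*$ and $v\ne0$ with $\sum_{k\ge0}|DH^{-k}(z)v|^2<\infty$.
\end{lemma}

\Proof
The function $\Phi$ is locally constant outside the compact set
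\[
Z=\{z\in J^+:\ \delta(z)\ge2\eta,\ \delta(H^j(z))\le\ep_0\text{ for all }j\ge0\}.
\]
By (\ref{iso}), an orbit visits $Z$ at most $L$ times, where $L=L(2\eta)+1$.

Suppose that the lemma is false. Then the series diverges for all $z\in Z\cap J$ and all unit vectors $v$. By compactness there are $n$ and $0<\tau\le1$ such that
\[
\sum_{k=0}^n|DH^{-k}(z)v|^2\ge4R^2LC_1|v|^2
\qquad\text{for all }z\in Z\cap\{G^-\le\tau\},\ v\in\CC^2.
\]
On $W\cap\{G^-\le\tau d^{-2n}\}$ consider the bounded function
\[
\Theta=\frac1{4R^2}\sum_{i=0}^{2n}|H^{-i}|^2-\sum_{j=0}^n\Phi\circ H^{-j}.
\]
At a given point $z$ of this set, $dd^c(\Phi\circ H^{-j})$ vanishes unless $H^{-j}(z)\in Z$. This happens for at most $L$ values of $j$. For each of them, (\ref{hess}) and the choice of $n$ and $\tau$ give
\[
dd^c(\Phi\circ H^{-j})\le C_1\,dd^c|H^{-j}|^2\le\frac1{4R^2L}\sum_{i=0}^{2n}dd^c|H^{-i}|^2
\]
at $z$. So $\Theta$ is subharmonic on $W\cap\{G^-<\tau d^{-2n}\}$.

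On $W\cap J^*$ we have $\Theta\le(2n+1)/4-(n+1)\le-1/2$. So for large $\lambda$ we have $\Theta-\lambda G^-\le-1/2$ on the boundary of
\[
D=(W\setminus J^*)\cap\{G^-<\tau d^{-2n}\}.
\]
By Lemma \ref{W} and the maximum principle, the same bound holds in $D$. Now take $x\in J$ with $\delta(x)>\ep_0$, and points $z_i\in W$ converging to $x$. For large $i$ we have $z_i\in D$ and $\Phi(H^{-j}(z_i))=0$ for all $j\ge0$, so $\Theta(z_i)\ge0$. Since $G^-(z_i)\to0$, this is a contradiction.
\CQFD

We can now finish the proof of Theorem \ref{B}. The vector given by Lemma \ref{sum} produces growth of order $\sqrt n$, which is too fast for Proposition \ref{schwarz}.

\medskip
\Proof
Take $z,v$ from Lemma \ref{sum}, and let $Y\subset Q$ be the $\alpha$-limit set of $z$. Suppose that an ergodic measure on $Y$ has a Lyapunov exponent $\chi>0$. By Oseledec's theorem there are $w\in Y$, a unit vector and a constant $C_0$ for which (\ref{reg}) holds for all $n$, with $\ep=\beta/32$, and the derivative along this vector grows exponentially. This contradicts Lemma \ref{encl} and Proposition \ref{schwarz}. So Lemma \ref{unif} applies to $Y$.

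Fix $\ep>0$ with $24\ep\le\beta/32$ and $24\kappa\ep<1/2$, and take $N$ from Lemma \ref{unif}. Replace $(z,v)$ by a backward iterate, so that for all $k\ge0$ we have $H^{-k}(z)\in Q$ and $\|DH^N(H^{-k}(z))\|\le e^{\ep N}$. For $k\in\ZZ$ put $a_k=|DH^{-k}(z)v|$, and let
\[
\Sigma=\sum_{k\ge0}a_k^2,\qquad b_k=\sum_{i=0}^{N-1}e^{-\ep i}a_{k-i}.
\]
The ratio $b_k/a_k$ is bounded above and below. For $k\ge1$ we have
\[
b_{k-1}=e^\ep\bigl(b_k-a_k+e^{-\ep N}a_{k-N}\bigr)\le e^\ep b_k.
\]
So the numbers $\xi_k=\ep+\log b_k-\log b_{k-1}$ are nonnegative. Since $b_k\to0$, we have $\xi_1+\dots+\xi_{3M}\le3\ep M$ for large $M$.

By the Hardy--Littlewood maximal inequality, at most $M/4$ integers belong to some subinterval of $[1,3M]$ on which the average of the $\xi_k$ exceeds $24\ep$. At most $M/4$ integers $k\geq 0$ satisfy $a_k^2>4\Sigma/M$. Choose an integer $n\in[M,2M]$ of neither kind. Then
\[
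|\log b_k-\log b_n|\le24\ep\,(|k-n|+1)\qquad(0\le k\le3M).
\]
Consider the point $w=H^{-n}(z)\in Q$ and the unit vector $v'=DH^{-n}(z)v/a_n$. We have $|DH^j(w)v'|=a_{n-j}/a_n$. So $(w,v')$ satisfies (\ref{reg}) with $\chi=0$, with $24\ep$ in place of $\ep$, and with a constant $C_0$ independent of $M$. For large $M$, Lemma \ref{encl} and Proposition \ref{schwarz} give
\[
a_0\sqrt{\frac M{4\Sigma}}\le\frac{a_0}{a_n}=|DH^n(w)v'|\le(2M)^{24\kappa\ep}.
\]
This fails as $M\to\infty$. Hence $J=J^*$.
\CQFD

It remains to put the pieces together. We begin with the Main Theorem.

\medskip
\Proof
If $J=J^*$, then $J^*$ is trivially locally maximal in $J$. Conversely, suppose that $J^*$ is locally maximal in $J$. If $|\Jac H|=1$, then $J=J^*$ by Theorem \ref{A}(a). If $|\Jac H|<1$, use Theorem \ref{B}. If $|\Jac H|>1$, apply Theorem \ref{B} to $H^{-1}$. It has the same sets $J$ and $J^*$, and it becomes a dissipative H\'enon map when the two coordinates are interchanged.
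\CQFD

Next we prove Corollary \ref{conj}.

\medskip
\Proof
A point of $K$ lies in $J$ exactly when neither the forward nor the backward iterates are equicontinuous at it. The conjugacy and its inverse are uniformly continuous on compact neighborhoods of $J_1^*$ and $J_2^*$. So they preserve this property for orbits which stay close enough to these sets. Hence $J_1^*$ is locally maximal in $J_1$ if and only if $J_2^*$ is locally maximal in $J_2$, and the Main Theorem applies.
\CQFD

Finally we prove Corollary \ref{high}.

\medskip
\Proof
If $J\neq J^*$, then (i) fails by Theorem \ref{A}(a) and (ii) fails by Theorem \ref{A}(b). Under (iii), the local stable and unstable manifolds of a point $t\in J^*$, of a small uniform size, meet only at $t$. So an orbit which stays close enough to the orbit of $t$ coincides with it, and (ii) holds.
\CQFD

\end{document}
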